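\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\one}{{\bf 1}}
\newcommand{\tail}{\bar\mu}

\title{Power law P\'olya's urn: the domain of attraction of fractional Brownian motion and the rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hammond and Sheffield introduced a random walk on $\Z$ in which each step copies an earlier one, at a distance sampled from a law $\mu$. They showed that it scales to fractional Brownian motion with Hurst parameter $\alpha+1/2$ if the tail of $\mu$ is regularly varying with index $-\alpha\in(-1/2,0)$. They conjectured the converse, and asked for an analogue of the Koml\'os--Major--Tusn\'ady theorem. We prove the conjecture, and show that the equivalence extends to $\alpha=0$ and fails at $\alpha=1/2$. For power law tails, we couple the first $n$ steps of the walk to fractional Brownian motion with a uniform error of order $n^{2\alpha}$ in every $L^r$. This is optimal up to a constant factor whenever up and down steps have different frequencies.
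\end{abstract}

\section{Introduction}

Fractional Brownian motion with Hurst parameter $H\in(0,1)$ is the continuous centred Gaussian process $B^H$ with $B^H_0=0$ and $\E|B^H_t-B^H_s|^2=|t-s|^{2H}$. When $H=1/2$, we know exactly which walks with independent and identically distributed steps scale to it. We also know, from the theorem of Koml\'os, Major and Tusn\'ady \cite{kmt}, how closely the walk and its limit may be coupled. This paper addresses the same two questions for the fractional analogue of simple random walk found by Hammond and Sheffield \cite{hs}.

The walk is built from a law $\mu$ on $\N=\{1,2,\ldots\}$, whose support we always assume to have greatest common divisor one. Let $\{k_z:z\in\Z\}$ be independent samples of $\mu$, call $z-k_z$ the parent of $z$, and let $G_\mu$ be the forest in which each integer is joined to its parent. The ancestral line of $z$ consists of $z$, its parent, the parent of its parent, and so on. Write $q_k$ for the probability that $0$ lies on the ancestral line of $k$, so that $q_0=1$ and $q_k=0$ for $k<0$. Almost surely, the forest has infinitely many components if $\sum q_k^2<\infty$, and is connected otherwise \cite[Section 2]{hs}. In the first case we call $\mu$ {\bf admissible}.

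Given an admissible $\mu$ and $p\in(0,1)$, independently give each component the sign $+1$ with probability $p$, and $-1$ otherwise. Let $X_j$ be the sign of the component of $j$, and let $S_n=X_1+\cdots+X_n$. We extend $S$ to $[0,\infty)$ by linear interpolation, and write
$$
\bar S(t)=S(t)-(2p-1)t,\qquad \sigma_n^2=\Var S_n,\qquad \tail(x)=\mu\big([x,\infty)\big).
$$

\begin{definition}
For $\alpha\ge0$, the class $\Gamma_\alpha$ consists of the laws for which $\tail(n)=n^{-\alpha}L(n)$, with $L$ positive and slowly varying.
\end{definition}

Every law in $\Gamma_\alpha$ with $\alpha<1/2$ is admissible: see \cite[Proposition 2]{hs} for $\alpha>0$, and Lemma \ref{lemslow} for $\alpha=0$. The main theorem of \cite{hs} is the implication (i)$\Rightarrow$(iv), for $\alpha>0$, in our first result.

\begin{theorem}\label{thmiff}
Let $\mu$ be admissible, $p\in(0,1)$, $\alpha\in[0,1/2)$ and $H=\alpha+1/2$. The following are equivalent.
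\begin{enumerate}
\item[(i)] $\mu\in\Gamma_\alpha$.
\item[(ii)] The sequence $\sigma_n^2$ is regularly varying with index $2H$.
\item[(iii)] For some constants $a_n>0$, the finite dimensional distributions of $t\mapsto\bar S(nt)/a_n$ converge to those of $B^H$.
\item[(iv)] The processes $t\mapsto\bar S(nt)/\sigma_n$ converge in law to $B^H$, in the topology of locally uniform convergence.
\end{enumerate}
\end{theorem}

Our second result concerns the speed of this convergence. For a continuous process $Z$ and $r\in[1,\infty)$, set
$$
d_{r,n}(Z)=\inf\Big(\E\sup_{0\le t\le n}\big|\bar S(t)-Z(t)\big|^r\Big)^{1/r},
$$
the infimum being over all couplings of $\bar S$ and $Z$.

\begin{theorem}\label{thmrate}
Let $\alpha\in(0,1/2)$, $H=\alpha+1/2$, $\mu\in\Gamma_\alpha$, $p\in(0,1)$ and $r\in[1,\infty)$. There is a constant $C$ such that the following hold for all $n\in\N$.
\begin{enumerate}
\item[(i)] If $\mathcal G$ is the centred Gaussian process with the covariance of $\bar S$, then
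$$d_{r,n}(\mathcal G)\le C\,n^{2\alpha}L(n)^{-2}.$$
\item[(ii)] If, for some $c>0$,
\begin{equation}\label{second}
\sum_{k\ge1}\big(\tail(k)-ck^{-\alpha}\big)^2<\infty,
\end{equation}
then $\kappa=\lim_k\sigma_kk^{-H}$ exists in $(0,\infty)$, and
$$d_{r,n}(\kappa B^H)\le C\,n^{2\alpha}.$$
\item[(iii)] If $p\ne1/2$, then every centred Gaussian process $Z$ satisfies
$$d_{r,n}(Z)\ge C^{-1}n^{2\alpha}L(n)^{-2}.$$
\end{enumerate}
\end{theorem}

Take for example $\tail(k)=k^{-\alpha}$ and $p\neq1/2$. Then the Wasserstein distance of any finite order between the rescaled walk and $B^H$, for the uniform norm on $[0,1]$, lies between two constant multiples of $n^{\alpha-1/2}$.

At a single time, the corresponding statement requires no regularity of $\mu$. We write $\mathcal W_r$ for the Wasserstein distance of order $r$ on $\R$.

\begin{prop}\label{propclt}
Let $\mu$ be admissible, $p\in(0,1)$ and $r\in[1,\infty)$. Then $\sigma_n/n\to0$, and there is a constant $C$ such that, for all $n$,
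$$
\mathcal W_r\big(\bar S(n)/\sigma_n,\mathcal N(0,1)\big)\le C\sigma_n/n .
$$
If $p\ne1/2$, then also $\mathcal W_1\big(\bar S(n)/\sigma_n,\mathcal N(0,v)\big)\ge C^{-1}\sigma_n/n$ for all $n$ and all $v\ge0$.
\end{prop}

\subsection{Discussion regarding Theorems \ref{thmiff} and \ref{thmrate}}

For $\alpha>0$, the implications (iii)$\Rightarrow$(i) and (ii)$\Rightarrow$(i) of Theorem \ref{thmiff} are conjectured in \cite[Section 1.1]{hs}, and they form the second open problem in \cite[Section 5]{hs}. The difficulty is that the variance sees only local averages of $|1-\hat\mu|^{-2}$, where $\hat\mu$ is the characteristic function of $\mu$. These averages ignore the argument of $1-\hat\mu$, and they could be inflated by narrow peaks if $\mu$ were nearly periodic at large scales. We show that a large inflation at one scale would persist at all larger scales and force the tail to be slowly varying. An anticoncentration estimate then shows that such tails cause no inflation.

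The range of $\alpha$ in Theorem \ref{thmiff} cannot be enlarged. As explained at the end of Section \ref{secconv}, the only other possible scaling limit is a line of Gaussian slope, which corresponds to $\alpha=1/2$, and this limit arises for some laws outside $\Gamma_{1/2}$.

Theorem \ref{thmrate} responds to the last open problem in \cite{hs}, which asks how fast the tolerance $\epsilon$ in the coupling of the rescaled processes may tend to zero. Under (\ref{second}), any sequence with $\epsilon_nn^{1/2-\alpha}\to\infty$ will do. The exponent has a simple meaning: the component of a typical point of $[1,n]$ has about $n^{2\alpha}$ points in this interval, so that the error is comparable to the effect of changing one sign. Condition (\ref{second}) is used only to compare the two Gaussian processes $\mathcal G$ and $\kappa B^H$. The lower bound has two limitations. It concerns moments of the error, as opposed to its size in probability, and it does not cover $p=1/2$, where we expect the true error to be smaller.

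\subsection{Further comments}

The closest work since \cite{hs} is that of Igelbrink and Wakolbinger \cite{iw}. They repair a gap in the tightness argument of \cite{hs}. For $\mu\in\Gamma_\alpha$ obeying the strong renewal theorem, they also give a new proof of asymptotic normality, for general values on the components, by conditioning on the forest and using Stein's method. Their estimates yield an error $O(n^{\alpha-1/2+\delta})$, for any $\delta>0$, for smooth test functions of a single marginal. We too condition on the forest. Bierm\'e, Durieu and Wang \cite{bdw} and Durieu and Wang \cite{dw} prove invariance principles for related random fields, and Drogin \cite{drogin} treats the voter model proposed in \cite{hs}. We know of no earlier converse, and of no earlier rate of convergence for paths.

The martingales of Section \ref{secforest} are versions, one for each component, of the martingale used in \cite{hs,bdw}. The qualitative central limit theorem contained in Proposition \ref{propclt} could also be obtained from that martingale and the results of Peligrad and Utev \cite{pu} on linear processes.

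Our coupling transports mass along a heat flow, an idea that goes back to Otto and Villani \cite{ov} and Kim and Milman \cite{km}. Ledoux, Nourdin and Peccati \cite{lnp} and Bonis \cite{bonis} bound the velocity of such a flow by writing it as a conditional expectation, and Lemma \ref{lemone} adapts Bonis's device of subtracting a Hermite series. What we need in addition is a dimension-free bound in each eigendirection of the covariance. This lets us couple all the dyadic scales of \cite{kmt} at once, with no logarithmic loss.

\subsection{Structure of the paper}

Section \ref{secforest} contains moment estimates for the components of $G_\mu$. In Section \ref{secflow} we use them to construct a Gaussian coupling, and deduce Proposition \ref{propclt}. Both sections apply to every admissible law. Theorem \ref{thmrate} is proved in Section \ref{secrate}, and Theorem \ref{thmiff} in Section \ref{secconv}. Section \ref{secopen} lists some open problems.

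\section{The components of the forest}\label{secforest}

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $\mu$, $p$ and the exponents $r,k,\eta$ in use, and $A\asymp B$ if also $B\lesssim A$. In particular, constants never depend on $n$ or on the dimension $d$. We use $|\cdot|$ for the Euclidean norm, $|\cdot|_k$ for the $\ell^k$ norm of a sequence, and $\|\cdot\|_r$ for the $L^r$ norm of a random variable. By Burkholder's inequality we mean the following: for $r\ge2$, the maximal function of a Hilbert space valued martingale is bounded in $L^r$ by a constant $C_r$ times its square function \cite{burk}.

Write $x\sim y$ if $x$ and $y$ lie in the same component, and set $\rho=(\sum q_k^2)^{-1}\le1$. It is shown in the proof of \cite[Lemma 3.1]{hs} that
\begin{equation}\label{pair}
\Pro(x\sim y)=\rho\sum_jq_{x-j}q_{y-j}.
\end{equation}
For $f\in\ell^1(\Z;\R^d)$ and $A\subseteq\Z$, put $f(A)=\sum_{x\in A}f(x)$ and $Qf(j)=\sum_xq_{x-j}f(x)$. Let $Y_C$ be the sign of the component $C$, normalized to have mean zero and variance one, and set $Y(f)=\sum_CY_Cf(C)$. Thus $\bar S(n)=2\sqrt{p(1-p)}\,Y(\one_{[1,n]})$, and (\ref{pair}) gives
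\begin{equation}\label{iso}
\E|Y(f)|^2=\E\sum_C|f(C)|^2=\rho\,|Qf|_2^2 .
\end{equation}
We set
$$
w(n)=\frac1n\sum_{x,y=1}^n\Pro(x\sim y)=\frac{\sigma_n^2}{4p(1-p)n},\qquad N=\frac n{w(n)} .
$$
These are the effective size and the effective number of the components seen in $[1,n]$. Clearly $1\le w(n)\le n$. By (\ref{pair}) and the Cauchy--Schwarz inequality, $\Pro(0\sim k)\to0$, so that $w(n)=o(n)$.

\begin{definition}
An $n$-block is a set $(in,(i+1)n]\cap\Z$ with $i\in\Z$. With $J$ running over the $n$-blocks, set
$$
[f]_n=\sum_J\max_{x\in J}|f(x)|,\qquad b(f)=\Big(w(n)\big[\,|Qf|^2\big]_n\Big)^{1/2}.
$$
\end{definition}
Since $|f|_1\le n[f]_n$, we have
\begin{equation}\label{qb}
|Qf|_2\le N^{1/2}b(f).
\end{equation}
One may think of $b(f)$ as a bound on the typical size of $f(C)$. The aim of this section is the following result.

\begin{prop}\label{propforest}
Let $g:\Z\to\R^d$ have finite support and satisfy $b(g)\le1$. Let $u$ be a unit vector with $\lambda:=\Var\langle u,Y(g)\rangle>0$, and put $f=\lambda^{-1/2}\langle u,g\rangle$. Then $\lambda\le N$ and, for $r,k\ge2$ and $\eta>0$,
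\begin{align}
\Big\|\Big(\sum_Cf(C)^2|g(C)|^2\Big)^{1/2}\Big\|_r&\lesssim(N/\lambda)^\eta,\label{fa}\\
\Big\|\sum_Cf(C)g(C)-\E\sum_Cf(C)g(C)\Big\|_r&\lesssim(N/\lambda)^\eta,\label{fb}\\
\Big\|\sum_C|f(C)|\,|g(C)|^k\Big\|_r&\lesssim N^{1/2}.\label{fc}
\end{align}
\end{prop}

We begin with three deterministic estimates.

\begin{lemma}\label{lemblock}
With $J$ running over the $n$-blocks, and for $h,h':\Z\to[0,\infty)$,
\begin{enumerate}
\item[(i)] $\sum_Jq(J)^2\lesssim w(n)$;
\item[(ii)] $[\,|Qf|^2]_n\lesssim w(n)[f]_n^2$, that is, $b(f)\lesssim w(n)[f]_n$;
\item[(iii)] $|Q(hh')|_2\lesssim|h|_2\,\big(w(n)[h'^2]_n\big)^{1/2}$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
By (\ref{iso}), $\sum_jq([1,n]-j)^2=nw(n)/\rho$. Hence one of the $n$ partitions of $\Z$ into intervals $I$ of $n$ points satisfies $\sum_Iq(I)^2\le w(n)/\rho$. Each block meets at most two of these intervals, and vice versa. This gives (i).

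The map $f\mapsto[(Qf)^2]_n^{1/2}$ is homogeneous, monotone and subadditive on nonnegative functions, so it suffices to prove (ii) for the indicator of a block $J$. For a block $J'$, we have $\max_{J'}Q\one_J\le q(J-J')$. The difference set $J-J'$ lies in two adjacent blocks, and each such pair arises once as $J'$ varies. So (ii) follows from (i).

If $h$ is supported on one block $J$, split $q$ into its restrictions to the blocks $J'$. This writes $Qh$ as a sum of functions supported on the sets $J-J'$, with $\ell^2$ norms at most $q(J')|h|_2$. No integer lies in more than two of these sets, so $|Qh|_2\lesssim w(n)^{1/2}|h|_2$. For general $h$ and $h'$, we deduce that $|Q(hh')|_2\lesssim w(n)^{1/2}\sum_J|h\one_J|_2\max_Jh'$. The Cauchy--Schwarz inequality gives (iii). $\Box$

\medskip
We now attach a martingale to each component. Let $\F_j=\sigma(k_i:i\le j)$, and fix a large integer $T$, which will tend to infinity with everything else held fixed. Label each component by its largest element in $(-\infty,-T]$. For $c\le-T$, let $C_c$ be the component with label $c$, or the empty set if there is none. The event $\{x\in C_c\}$ belongs to $\F_{\max(x,-T)}$. Put $\gamma_0=1$ and $\gamma_k=-\mu\{k\}$ for $k\ge1$, so that the renewal equation reads $\gamma*q=\one_{\{0\}}$. For $j>-T$, set
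$$
\Delta_j(c)=\one\{j\in C_c\}-\Pro(j\in C_c\mid\F_{j-1})=\sum_{k\ge0}\gamma_k\one\{j-k\in C_c\}.
$$
Then $|\Delta_j(c)|\le1$ and $\sum_c|\Delta_j(c)|\le2$. By (\ref{iso}) and the renewal equation, $\E\sum_c\Delta_j(c)^2=\rho$.

For $f\in\ell^1(\Z;\R^d)$ and $j\ge-T$, let $f_j(c)=\E(f(C_c)\mid\F_j)$. The ancestral line of $x$ visits $j$ with probability $q_{x-j}$, independently of $\F_j$. If it does not, then $k_j$ has no effect on the label of $x$. Therefore
\begin{equation}\label{incr}
f_j(c)-f_{j-1}(c)=Qf(j)\,\Delta_j(c).
\end{equation}
The initial values are negligible. Indeed, $\iota_T(f)=(\sum_c|f_{-T}(c)|^2)^{1/2}$ is at most $|f|_1$, while (\ref{iso}) and (\ref{incr}) give $\E\,\iota_T(f)^2=\rho\sum_{j\le-T}|Qf(j)|^2$. So $\iota_T(f)\to0$ in every $L^r$ as $T\to\infty$.

To control the square function of (\ref{incr}), define
$$
f^\sharp(x)=\sum_{k\ge0}|\gamma_k|\,|Qf(x+k)|^2 .
$$
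A translation increases $[\,\cdot\,]_n$ by a factor of at most two, and so
\begin{equation}\label{sharp}
\sum_{j>-T}|Qf(j)|^2|\Delta_j(c)|\le f^\sharp(C_c),\quad |f^\sharp|_1=2|Qf|_2^2,\quad [f^\sharp]_n\le3\big[\,|Qf|^2\big]_n.
\end{equation}
Finally, let $a(f)$ be the random sequence with terms
$$
a_c(f)=\sup_{j\ge-T}|f_j(c)|+f^\sharp(C_c)^{1/2}.
$$
Note that $|f(C_c)|\le a_c(f)$.

\begin{lemma}\label{lemmom}
For $f\in\ell^1(\Z;\R^d)$ and $r,k\in[2,\infty)$,
$$
\limsup_{T\to\infty}\big\|\,|a(f)|_2\big\|_r\lesssim|Qf|_2,\qquad
\limsup_{T\to\infty}\big\|\,|a(f)|_k\big\|_r\lesssim N^{1/k}b(f).
$$
\end{lemma}

\noindent{\bf Proof.}
The $\ell^2$-valued martingale $(f_j(c))_c$ has increments of norm at most $\sqrt2|Qf(j)|$. Burkholder's inequality, followed by $T\to\infty$, gives
\begin{equation}\label{ltwo}
\Big\|\Big(\sum_C|f(C)|^2\Big)^{1/2}\Big\|_r\lesssim|Qf|_2.
\end{equation}
Let $A_j=\sum_c\max_{-T\le i\le j}|f_i(c)|^2$, with $A_{-T-1}=0$. By the conditional form of Doob's inequality, $\E(A_\infty-A_{j-1}\mid\F_j)\le\E(\zeta\mid\F_j)$ for all $j\geq -T$, where $\zeta=4\sum_C|f(C)|^2$. For an adapted increasing process, such a bound implies $\|A_\infty\|_s\le s\|\zeta\|_s$ for $s\ge1$; this is the Garsia--Neveu lemma \cite[Chapter VI]{dm}. With (\ref{ltwo}) and the identity $\sum_cf^\sharp(C_c)=2|Qf|_2^2$, it proves the first claim.

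For the second, apply Burkholder's inequality for each $c$ separately, and sum over $c$. By (\ref{sharp}), for $l\ge1$,
\begin{equation}\label{double}
\E\sum_C|f(C)|^{2l}\le\limsup_{T\to\infty}\E\sum_ca_c(f)^{2l}\le C_l\,\E\sum_Cf^\sharp(C)^l .
\end{equation}
We claim that, if $l$ is a power of two and $h\in\ell^1$ is nonnegative, then
\begin{equation}\label{power}
\E\sum_Ch(C)^l\le C'_l\,N\big(w(n)[h]_n\big)^l .
\end{equation}
For $l=1$, this says that $|h|_1\le n[h]_n$. We pass from $l$ to $2l$ by means of (\ref{double}), since $[h^\sharp]_n\lesssim w(n)[h]_n^2$ by (\ref{sharp}) and Lemma \ref{lemblock}(ii).

Now let $R>\max(r,k)$ be a power of two. Taking $h=f^\sharp$ and $l=R/2$ in (\ref{double}) and (\ref{power}), we get $\limsup_T\|\,|a(f)|_R\|_R\lesssim N^{1/R}b(f)$. The first claim and (\ref{qb}) give $\limsup_T\|\,|a(f)|_2\|_R\lesssim N^{1/2}b(f)$. We conclude by H\"older's inequality, using $|a|_k\le|a|_2^{1-\theta}|a|_R^\theta$ with $1/k=(1-\theta)/2+\theta/R$. $\Box$

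\medskip
Given the forest, the $Y_C$ are independent, centred and bounded. So (\ref{ltwo}) also shows that
\begin{equation}\label{khin}
\|Y(f)\|_r\lesssim\|Y(f)\|_2 .
\end{equation}

\noindent{\bf Proof of Proposition \ref{propforest}.}
We have $|Qf|_2^2=1/\rho$ and $b(f)\le\lambda^{-1/2}$, whence $\lambda\le N$ by (\ref{qb}). The sum in (\ref{fc}) is at most $|a(f)|_2\,|a(g)|_{2k}^k$, so that (\ref{fc}) follows from Lemma \ref{lemmom}.

Let $\Lambda=\big(\sum_ca_c(f)^2a_c(g)^2\big)^{1/2}$, and fix $l>\max(4,2/\eta)$. H\"older's inequality gives
$$
\Lambda\le|a(f)|_2^{1-4/l}\,|a(f)|_4^{4/l}\,|a(g)|_l .
$$
Hence, by Lemma \ref{lemmom},
\begin{equation}\label{Lam}
\limsup_{T\to\infty}\|\Lambda\|_r\lesssim\big(N^{1/4}\lambda^{-1/2}\big)^{4/l}N^{1/l}=(N/\lambda)^{2/l}\le(N/\lambda)^\eta.
\end{equation}
This contains (\ref{fa}).

To prove (\ref{fb}), set $\tau_j=\sum_c\Delta_j(c)^2$ and use (\ref{incr}) to write
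\begin{align*}
\sum_Cf(C)g(C)={}&\sum_cf_{-T}(c)g_{-T}(c)\\
&+\sum_{j>-T}\sum_c\Delta_j(c)\Big(Qf(j)\,g_{j-1}(c)+f_{j-1}(c)\,Qg(j)\Big)\\
&+\sum_{j>-T}\tau_j\,Qf(j)\,Qg(j).
\end{align*}
The first line has norm at most $\iota_T(f)\iota_T(g)$, which tends to zero in $L^r$. The second line is a sum of martingale differences. By the Cauchy--Schwarz inequality and (\ref{sharp}),
$$
\sum_j\Big|\sum_c\Delta_j(c)Qf(j)g_{j-1}(c)\Big|^2\le2\sum_c\sum_j|\Delta_j(c)|\,|Qf(j)|^2|g_{j-1}(c)|^2\le2\Lambda^2,
$$
and the same holds with $f$ and $g$ exchanged. Thus the second line has mean zero and $L^r$ norm $\lesssim\|\Lambda\|_r$.

It remains to bound the fluctuation of the third line, which we call $D$. Resampling $k_i$ can alter the event $\{x\sim y\}$ only if $i$ is on the ancestral line of $x$ or of $y$, and this is determined by $\{k_{i'}:i'>i\}$. Therefore
$$
\big|\Pro(x\sim y\mid\F_i)-\Pro(x\sim y\mid\F_{i-1})\big|\le q_{x-i}+q_{y-i}.
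$$
Now $\tau_j=\sum_{k,k'}\gamma_k\gamma_{k'}\one\{j-k\sim j-k'\}$, while $|\gamma|_1=2$ and $|\gamma|*q\le2q$. It follows that $|\E(\tau_j\mid\F_i)-\E(\tau_j\mid\F_{i-1})|\le8q_{j-i}$, and so
$$
\big|\E(D\mid\F_i)-\E(D\mid\F_{i-1})\big|\le8\,Q\big(|Qf|\,|Qg|\big)(i),\qquad i\in\Z.
$$
These differences sum to $D-\E D$, because $\bigcap_i\F_i$ is trivial. Burkholder's inequality and Lemma \ref{lemblock}(iii) give $\|D-\E D\|_r\lesssim|Qf|_2\,b(g)\lesssim1$. Letting $T\to\infty$ and using (\ref{Lam}), we obtain (\ref{fb}). $\Box$

\section{A Gaussian coupling}\label{secflow}

\begin{prop}\label{propcouple}
Let $g:\Z\to\R^d$ have finite support and satisfy $b(g)\le1$. Suppose that the covariance matrix $\Sigma$ of $W=Y(g)$ is invertible. Then $W$ may be coupled to a vector $V$ of law $\mathcal N(0,\Sigma)$ so that, for all $r\ge2$ and $\eta>0$, and every unit eigenvector $u$ of $\Sigma$ with eigenvalue $\lambda$,
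$$
\|\langle u,W-V\rangle\|_r\lesssim(N/\lambda)^\eta .
$$
\end{prop}

The next lemma deals with the discreteness of the signs. Its point is that $Yh_s(z)$ has mean zero for each fixed $z$, whereas $Y-sz$ does not.

\begin{lemma}\label{lemone}
Let $Y$ have the law of $Y_C$, let $z$ be an independent standard Gaussian variable, and let $k\in\N$. For each $s>0$ there is a polynomial $h_s$ such that, for $r\ge2$,
$$
\|h_s(z)\|_r\lesssim s,\qquad\big\|\E\big(Y-sz-Yh_s(z)\,\big|\,sY+z\big)\big\|_r\lesssim s^k .
$$
\end{lemma}

\noindent{\bf Proof.}
For $s\ge1$, take $h_s=1$. Suppose then that $s<1$. Let $M(\zeta)=\E e^{\zeta Y}$. Since $M'(\zeta)=\zeta+O(\zeta^2)$, there is an expansion $1-\zeta M(\zeta)/M'(\zeta)=\sum_{i\ge1}c_i\zeta^i$ near zero. Let $\varphi$ be the standard Gaussian density, and define the Hermite polynomials by ${\rm He}_i\,\varphi=(-\partial_x)^i\varphi$. We take
$$
h_s=\sum_{i=1}^kc_is^i\,{\rm He}_i ,
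$$
for which the first bound is clear.

On $\{sY+z=x\}$, the conditional expectation equals $\Theta(s,x)/\E\varphi(x-sY)$, where
$$
\Theta(s,x)=\E\Big[\big(Y-s(x-sY)-Yh_s(x-sY)\big)\varphi(x-sY)\Big].
$$
This expression is an entire function of $s$. Its Taylor series in $s$ is
$$
\Big(M'(\zeta)\Big(1-\sum_{i=1}^kc_i\zeta^i\Big)-\zeta M(\zeta)\Big)\varphi(x),\qquad\zeta=-s\partial_x,
$$
and it has no terms of degree at most $k$, by the choice of the $c_i$. As $Y$ is bounded, $|\Theta(s,x)|\le Ce^{C|x|}\varphi(x)$ for complex $s$ with $|s|\le1$. By the Schwarz lemma, $|\Theta(s,x)|\le C|s|^ke^{C|x|}\varphi(x)$. Jensen's inequality gives $\E\varphi(x-sY)\ge e^{-1/2}\varphi(x)$ for $s\in(0,1)$. The conditional expectation is thus at most a constant times $s^ke^{C|sY+z|}$ in absolute value. $\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{propcouple}.}
Let $Z$ be an independent standard Gaussian vector in $\R^d$. For $t>0$, set
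$$
F_t=W+\sqrt t\,Z,\qquad U_t=\Sigma^{1/2}(\Sigma+t)^{-1/2}F_t .
$$
Then $U_t\to W$ as $t\to0$, and $U_t\to\Sigma^{1/2}Z$ as $t\to\infty$. Differentiating,
$$
\dot U_t=-\tfrac12\,\Sigma^{1/2}(\Sigma+t)^{-3/2}\big(W-t^{-1/2}\Sigma Z\big).
$$
Fix $u$ and $\lambda$ as in the statement, and let $f=\lambda^{-1/2}\langle u,g\rangle$. Then
\begin{equation}\label{vel}
\langle u,\dot U_t\rangle=-\frac{\lambda}{2(\lambda+t)^{3/2}}R_t,\qquad R_t=Y(f)-(\lambda/t)^{1/2}\langle u,Z\rangle .
\end{equation}
By (\ref{khin}), $\|R_t\|_r\lesssim1+(\lambda/t)^{1/2}$, whence
\begin{equation}\label{crude}
\|\langle u,\dot U_t\rangle\|_r\lesssim t^{-1/2}.
\end{equation}
We now show that, for each integer $k\ge2$,
\begin{equation}\label{fine}
\|\E(R_t\mid F_t)\|_r\lesssim(N/\lambda)^\eta\,t^{-1/2}+N^{1/2}t^{-k/2}.
\end{equation}
Only the finitely many components with $g(C)\ne0$ play a role. For these, set $s_C=t^{-1/2}|g(C)|$ and $z_C=\langle g(C),Z\rangle/|g(C)|$. Since $\E\sum_Cf(C)g(C)=\lambda^{-1/2}\Sigma u=\lambda^{1/2}u$, we may write
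\begin{align*}
R_t={}&t^{-1/2}\Big\langle\sum_Cf(C)g(C)-\E\sum_Cf(C)g(C),\,Z\Big\rangle+\sum_Cf(C)Y_Ch_{s_C}(z_C)\\
&+\sum_Cf(C)\big(Y_C-s_Cz_C-Y_Ch_{s_C}(z_C)\big).
\end{align*}
The first term has $L^r$ norm $\lesssim(N/\lambda)^\eta t^{-1/2}$, by (\ref{fb}) and the independence of $Z$ and $G_\mu$.

Given $G_\mu$ and $Z$, the second term is a sum of independent centred variables. Its $L^r$ norm is therefore at most a constant times
$$
\Big\|\Big(\sum_Cf(C)^2h_{s_C}(z_C)^2\Big)^{1/2}\Big\|_r\lesssim\Big\|\Big(\sum_Cf(C)^2s_C^2\Big)^{1/2}\Big\|_r\lesssim(N/\lambda)^\eta t^{-1/2}.
$$
Here we used Minkowski's inequality in $L^{r/2}$ conditionally on $G_\mu$, then Lemma \ref{lemone} and (\ref{fa}).

For the third term, condition on $G_\mu$ and fix $C$. The vector $F_t$ is a function of $s_CY_C+z_C$, of the other signs, and of the projection of $Z$ orthogonal to $g(C)$. The last two are independent of $(Y_C,z_C)$. By Lemma \ref{lemone} and Jensen's inequality, the expectation of the summand given $F_t$ and $G_\mu$ has conditional $L^r$ norm $\lesssim|f(C)|s_C^k$. Summing over $C$ and using (\ref{fc}), we see that the expectation of the third term given $F_t$ has $L^r$ norm $\lesssim N^{1/2}t^{-k/2}$. This proves (\ref{fine}).

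Set $v_t(x)=\E(\dot U_t\mid U_t=x)$, and note that $U_t$ and $F_t$ determine each other. Take $t_0=(N/\lambda)^{2\eta}\geq 1$ and $k\ge2+1/(2\eta)$. We use (\ref{crude}) for $t\le t_0$, and (\ref{vel}) and (\ref{fine}) for $t>t_0$. Since $\int_0^\infty\lambda(\lambda+t)^{-3/2}t^{-1/2}dt=2$ and $\lambda(\lambda+t)^{-3/2}\le\lambda^{-1/2}$, we find that
\begin{equation}\label{length}
\int_0^\infty\|\langle u,v_t(U_t)\rangle\|_r\,dt\lesssim t_0^{1/2}+(N/\lambda)^\eta+(N/\lambda)^{1/2}t_0^{1-k/2}\lesssim(N/\lambda)^\eta .
\end{equation}

It remains to construct the coupling. As $Z=t^{-1/2}(F_t-W)$, the vector $v_t(U_t)$ is a linear function of $F_t$ and $\E(W\mid F_t)$. The derivative of $y\mapsto\E(W\mid F_t=y)$ is $t^{-1}{\rm Cov}(W\mid F_t=y)$, and $W$ is bounded. So $v_t(x)$ is jointly continuous, and is Lipschitz in $x$ uniformly for $t$ in compact subsets of $(0,\infty)$. For every test function $\chi$ we have $\frac d{dt}\E\chi(U_t)=\E\langle\nabla\chi(U_t),v_t(U_t)\rangle$. That is, the laws of the $U_t$ solve the continuity equation with velocity $v$. For a Lipschitz velocity, any such solution is transported by the flow \cite[Section 8.1]{ags}: if $\dot x_t=v_t(x_t)$ and $x_1=U_1$, then $x_t$ has the law of $U_t$ for every $t>0$.

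Applying (\ref{length}) to a basis of eigenvectors, we see that the path $x_t$ almost surely has finite length. Its limits at $0$ and at $\infty$ have the law of $W$ and the law $\mathcal N(0,\Sigma)$, respectively. By (\ref{length}) and Minkowski's inequality, they form the required coupling. $\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{propclt}.}
Write $w=w(n)$ and $\Xi=Y(\one_{[1,n]})$, so that $\Var\Xi=nw$ and $\sigma_n/n\asymp w/\sqrt{nw}\to0$. By Lemma \ref{lemblock}(ii), Proposition \ref{propcouple} applies to $g=\one_{[1,n]}/(Cw)$ for a suitable constant $C$, with $d=1$ and $\lambda\asymp N$. It gives $\mathcal W_r(\Xi,\mathcal N(0,nw))\lesssim w$, which is the upper bound.

Now let $p\ne1/2$, and let $V$ be any centred Gaussian variable. We must show that $\mathcal W_1(\Xi,V)\gtrsim w$, and so may assume that $\mathcal W_1(\Xi,V)\le w$. By the upper bound, the standard deviation of $V$ is then $\sqrt{nw}+O(w)$, and hence $\mathcal W_4(\Xi,V)\lesssim w$. Couple $\Xi$ and $V$ monotonically, which is optimal for every $\mathcal W_r$. Since $\E Y_C^3\ne0$, the Cauchy--Schwarz inequality gives
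$$
|\E\,\Xi^3|\asymp\E\sum_C|C\cap[1,n]|^3\ge\frac1n\Big(\E\sum_C|C\cap[1,n]|^2\Big)^2=nw^2 .
$$
On the other hand, by (\ref{khin}) and $w\le\sqrt{nw}$,
$$
|\E\,\Xi^3|=|\E(\Xi^3-V^3)|\le\|\Xi-V\|_2\,\|\Xi^2+\Xi V+V^2\|_2\lesssim nw\,\|\Xi-V\|_2 .
$$
Thus $w\lesssim\|\Xi-V\|_2\le\|\Xi-V\|_1^{1/3}\|\Xi-V\|_4^{2/3}\lesssim\|\Xi-V\|_1^{1/3}w^{2/3}$, as required. $\Box$

\section{The rate of convergence in $L^\infty$}\label{secrate}

For ${\rm Re}\,z\ge0$, let
$$
\Phi(z)=\sum_{k\ge1}\mu\{k\}\big(1-e^{-zk}\big).
$$
Then $\sum q_ke^{-zk}=1/\Phi(z)$ for ${\rm Re}\,z>0$. By (\ref{iso}) and Parseval's identity, for real $f$ with Fourier series $\hat f$,
\begin{equation}\label{spec}
\Var Y(f)=\frac\rho{2\pi}\int_{-\pi}^\pi\frac{|\hat f(\theta)|^2}{|\Phi(i\theta)|^2}\,d\theta .
\end{equation}
From $|1-e^{-zx}|\lesssim(1+|z|)(1-e^{-x})$ for $x>0$, we have
\begin{equation}\label{phibd}
|\Phi(z/m)|\lesssim(1+|z|)\,\Phi(1/m).
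\end{equation}
We record three known facts.
\begin{itemize}
\item For $\alpha\in[0,1)$, Karamata's Tauberian theorem \cite[Corollary 8.1.7]{bgt} states that $\mu\in\Gamma_\alpha$ if and only if $\Phi$ is regularly varying at $0^+$ with index $\alpha$. In this case $\Phi(1/n)/\tail(n)\to\Gamma(1-\alpha)$.
\item If $\mu\in\Gamma_\alpha$ with $\alpha\in(0,1)$, then, by the proof of \cite[Lemma 2.2]{hs},
\begin{equation}\label{fourier}
{\rm Re}\,\Phi(i\theta)\asymp|\Phi(i\theta)|\asymp\tail(1/|\theta|),\qquad0<|\theta|\le\pi .
\end{equation}
\item If $\mu\in\Gamma_\alpha$ with $\alpha\in(0,1/2)$, then $w(n)\tail(n)^2$ has a limit in $(0,\infty)$ \cite[Lemma 3.1]{hs}. In particular, $w$ is regularly varying with index $2\alpha$, and
\begin{equation}\label{wsize}
w(n)\asymp\Phi(1/n)^{-2}\asymp n^{2\alpha}L(n)^{-2}.
\end{equation}
\end{itemize}

\begin{lemma}\label{lemframe}
Let $\mu$ be admissible, and let $f=\sum_J\beta_J\one_J$ be a finite real combination of indicators of $m$-blocks. Then $\Var Y(f)\gtrsim m\,\Phi(1/m)^{-2}\sum_J\beta_J^2$.
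\end{lemma}

\noindent{\bf Proof.}
Index the blocks by $l\in\Z$. Then
$$|\hat f(\theta)|=\Big|\frac{\sin(m\theta/2)}{\sin(\theta/2)}\Big|\,\Big|\sum_l\beta_le^{ilm\theta}\Big|.$$
For $|\theta|\le\pi/m$, the first factor is at least $2m/\pi$, and $|\Phi(i\theta)|\lesssim\Phi(1/m)$ by (\ref{phibd}). The square of the second factor has integral $2\pi m^{-1}\sum\beta_l^2$ over this range. Now use (\ref{spec}). $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thmrate}(i).}
We may assume that $n=2^\ell$ and $r>2/\alpha$. For $0\le i\le\ell$, let $E_i$ be the space of real functions supported on $[1,n]$ that are constant on each $2^{-i}n$-block, and let $E_{-1}=\{0\}$. By Lemma \ref{lemframe}, $(f,f')=\E\,Y(f)Y(f')$ is an inner product on $E_\ell$. Choose an orthonormal basis $e_1,\ldots,e_n$ whose first $2^i$ elements span $E_i$, for each $i$. We claim that
\begin{equation}\label{proj}
\Big[\sum_{a\le2^i}(Qe_a)^2\Big]_n\lesssim\frac{2^i}n .
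\end{equation}
To see this, put $m=2^{-i}n$, and let $J$ and $J'$ denote $m$-blocks. By Lemma \ref{lemframe}, (\ref{wsize}) and the Cauchy--Schwarz inequality,
$$
\sum_{a\le2^i}Qe_a(j)^2=\sup_{f\in E_i,\ (f,f)=1}Qf(j)^2\lesssim\frac1{m\,w(m)}\sum_{J\subseteq[1,n]}q(J-j)^2 .
$$
If $j\in(ln,(l+1)n]$, the last sum is at most $4\sum q(J')^2$, taken over $J'\subseteq(-(l+1)n,-(l-1)n]$. Each $J'$ occurs for two values of $l$. By Lemma \ref{lemblock}(i) with $m$ in place of $n$, the left side of (\ref{proj}) is therefore $\lesssim1/m$, as claimed.

Set $\delta=\alpha/4$ and $\lambda_i=c_0N2^{-i(1+\delta)}$. Define $g:\Z\to\R^n$ by taking its $a$-th coordinate to be $\lambda_i^{1/2}e_a$, where $i$ is least such that $a\le2^i$. By (\ref{proj}),
$$
b(g)^2\lesssim w(n)\sum_i\lambda_i\frac{2^i}n=c_0\sum_i2^{-i\delta},
$$
so that $b(g)\le1$ for a suitable $c_0>0$ independent of $n$. The covariance of $W=Y(g)$ is diagonal, with eigenvalues $\lambda_i$. Take $V$ from Proposition \ref{propcouple}, and define a linear map $f\mapsto V(f)$ on $E_\ell$ by $V(e_a)=\lambda_i^{-1/2}V_a$. The variables $V(f)$ are jointly Gaussian, with the same covariances as the $Y(f)$. Thus $2\sqrt{p(1-p)}\,V(\one_{[1,k]})$, $k\le n$, has the law of $\mathcal G$ at integer times.

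If $f\in E_i$ has norm one and is orthogonal to $E_{i-1}$, then its coordinates in the basis $(e_a)$ form a unit eigenvector with eigenvalue $\lambda_i$. Choosing $\eta$ with $(1+\delta)\eta=\delta/2$, we obtain
$$
\|Y(f)-V(f)\|_r\lesssim\lambda_i^{-1/2}(N/\lambda_i)^\eta\lesssim N^{-1/2}2^{i(1/2+\delta)} .
$$
Summing a geometric series, we see that the final bound holds for every $f\in E_i$ of norm one. Let $J\subseteq[1,n]$ be an $m$-block, with $m=2^{-i}n$. Then $\one_J\in E_i$ has squared norm $m\,w(m)$, and so
$$
\|Y(\one_J)-V(\one_J)\|_r\lesssim\big(w(m)w(n)\big)^{1/2}2^{i\delta}\lesssim w(n)\,2^{-i\alpha/2}.
$$
The last step uses Potter's bound $w(m)\lesssim w(n)(m/n)^{2\alpha-2\delta}$ \cite[Theorem 1.5.6]{bgt}.

Every interval $[1,k]$ with $k\le n$ is a disjoint union of dyadic blocks, at most one of each length, and $[1,n]$ contains $2^i$ blocks of length $2^{-i}n$. Hence
\begin{equation}\label{chain}
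\Big\|\max_{k\le n}\big|Y(\one_{[1,k]})-V(\one_{[1,k]})\big|\Big\|_r\lesssim w(n)\sum_{i\ge0}2^{i/r}2^{-i\alpha/2}\lesssim w(n).
\end{equation}
Both $\bar S$ and $\mathcal G$ are linear between integers, so the result follows from (\ref{wsize}). $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thmrate}(ii) and (iii).}
Part (iii) follows from Proposition \ref{propclt} and (\ref{wsize}), on considering the time $n$ alone.

For (ii), note first that $L(n)\to c$. Otherwise, by the uniform convergence theorem for slowly varying functions, $|L-c|$ would be bounded below on infinitely many intervals $[n,2n]$, contrary to (\ref{second}). By part (i), it now suffices to couple $\mathcal G$ and $\kappa B^H$.

For $|z|<1$, we have $1-\sum\mu\{k\}z^k=(1-z)\sum_{k\ge0}\tail(k+1)z^k$. The coefficient of $z^k$ in $\Gamma(1-\alpha)(1-z)^{\alpha-1}$ is $(k+1)^{-\alpha}+O((k+1)^{-1-\alpha})$. So (\ref{second}) gives a function $\varepsilon\in L^2[-\pi,\pi]$ such that, almost everywhere,
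$$
\Phi(i\theta)=c\,\Gamma(1-\alpha)(1-e^{-i\theta})^\alpha+(1-e^{-i\theta})\,\varepsilon(\theta).
$$
Since $|\Phi(i\theta)|\asymp|\theta|^\alpha$ by (\ref{fourier}), it follows that
\begin{equation}\label{root}
\Big|\frac1{|\Phi(i\theta)|}-\frac{|\theta|^{-\alpha}}{c\,\Gamma(1-\alpha)}\Big|\lesssim|\theta|^{1-2\alpha}\big(1+|\varepsilon(\theta)|\big).
\end{equation}
The unit increments of $B^H$ have a spectral density proportional to
$$
2(1-\cos\theta)\sum_{k\in\Z}|\theta+2\pi k|^{-2H-1}=|\theta|^{-2\alpha}\big(1+O(\theta^2)\big),
$$
and those of $\mathcal G$ have one proportional to $|\Phi(i\theta)|^{-2}$. For the right choice of $\kappa>0$, then, the square roots of the spectral densities for $\mathcal G$ and $\kappa B^H$ differ by at most a constant times the right side of (\ref{root}).

Realize both increment sequences by applying these square roots, as Fourier multipliers, to one sequence of independent standard Gaussian variables. Then $D_k=\mathcal G(k)-\kappa B^H_k$ is a Gaussian sequence with stationary increments, and
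$$
\E D_m^2\lesssim\int_{-\pi}^\pi\min\big(m,|\theta|^{-1}\big)^2|\theta|^{2-4\alpha}\big(1+|\varepsilon(\theta)|\big)^2d\theta\lesssim m^{4\alpha}.
$$
As $2\alpha<H$, this shows that $\sigma_mm^{-H}\to\kappa$. The dyadic decomposition used in (\ref{chain}) gives $\|\max_{k\le n}|D_k|\,\|_r\lesssim n^{2\alpha}$. Finally, on each unit interval, the largest distance between $B^H$ and its linear interpolation has a fixed law with Gaussian tails. The maximum of these $n$ distances has $L^r$ norm $\lesssim\sqrt{\log(n+1)}\lesssim n^{2\alpha}$. $\Box$

\section{The domain of attraction}\label{secconv}

We first treat slowly varying tails. The next lemma gives the case $\alpha=0$ of (i)$\Rightarrow$(ii), and it is also needed for the converse when $\alpha>0$.

\begin{lemma}\label{lemslow}
If $\mu\in\Gamma_0$, then $\mu$ is admissible and $w(n)\tail(n)^2\to\rho$.
\end{lemma}

\noindent{\bf Proof.}
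Let $I_n=\sum_{x,y}q_xq_y(1-|x-y|/n)_+$. We will show that $\tail(n)^2I_n\to1$. This suffices, because $I_n\ge\sum q_k^2$, and because $w(n)=\rho I_n$ for admissible laws, by (\ref{pair}).

Let $\Pi$ and $\Pi'$ be independent compound Poisson processes with jump intensity $\mu/\tail(n)$. The expected time that $\Pi$ spends at $x$ is $\tail(n)q_x$, so that
\begin{equation}\label{dblint}
\tail(n)^2I_n=\int_0^\infty\!\!\int_0^\infty\E\big(1-|\Pi_s-\Pi'_t|/n\big)_+\,ds\,dt .
\end{equation}
Fix $s$ and $t$, and call a jump large if it is at least $n$. The number of large jumps in $\Pi_s$ and $\Pi'_t$ together is Poisson with mean $s+t$. The other jumps have total mean $o(n)$, since $\sum_{k<n}k\mu\{k\}=\sum_{k<n}(\tail(k)-\tail(n))=o(n\tail(n))$. Moreover, $\mu([x,4x))/\tail(x)\to0$, so a large jump lies in any given interval of length $2n$ with probability $o(1)$, uniformly in the interval. It follows that the integrand in (\ref{dblint}) tends to $e^{-s-t}$. To apply dominated convergence, it is enough to show that, for all large $n$,
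\begin{equation}\label{anti}
\sup_x\Pro(|\Pi_s-x|\le n)\lesssim(1+s)^{-3};
\end{equation}
for the integrand is then $\lesssim(1+\max(s,t))^{-3}$.

We prove (\ref{anti}) by an argument of Littlewood--Offord type. Fix a small $\epsilon>0$, and take $n$ so large that $\tail(4x)\ge(1-\epsilon)\tail(x)$ for $x\ge n$. Let $u_i=s\,\tail(4^in)/\tail(n)$ be the mean number of jumps of size at least $4^in$ up to time $s$. Put $i_1=1$. As long as $u_{i_l}\ge1/\epsilon$, let $j_l$ be least such that $u_{j_l}\le u_{i_l}-1$, and set
$$
A_l=[4^{i_l}n,4^{j_l}n),\qquad i_{l+1}=j_l+1 .
$$
Then $u_{i_{l+1}}\ge(1-\epsilon)^2(u_{i_l}-1)\ge(1-\epsilon)^3u_{i_l}$. So the number $K$ of intervals constructed satisfies
$$
K\ge\frac{\log(\epsilon s)}{3|\log(1-\epsilon)|}-1.
$$
Each $A_l$ receives at least one jump on average. We may therefore write $\Pi_s$ as $\sum_{l\le K}(y_{l,1}+\cdots+y_{l,P_l})$ plus a remainder. Here the $P_l$ are Poisson with mean one, the $y_{l,i}$ take values in $A_l$, and all these variables and the remainder are independent.

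Condition on the remainder, on all the $y_{l,i}$, on the set $\mathcal L=\{l:P_l\le1\}$, and on $P_l$ for $l\notin\mathcal L$. The $P_l$ with $l\in\mathcal L$ are then independent and uniform on $\{0,1\}$. Since $y_{1,1}\ge4n$ and $y_{l+1,1}\ge4y_{l,1}$, the $2^{|\mathcal L|}$ possible values of $\Pi_s$ are at least $8n/3$ apart. The probability in (\ref{anti}) is thus at most $\E\,2^{-|\mathcal L|}=(1-e^{-1})^K$. This gives (\ref{anti}) if $\epsilon$ is small enough. $\Box$

\begin{prop}\label{proptauber}
Let $\mu$ be admissible and $\alpha\in[0,1/2)$. If $w$ is regularly varying with index $2\alpha$, then $\mu\in\Gamma_\alpha$.
\end{prop}

In preparation for the proof, we set
$$
\psi_n(z)=\frac{\Phi(z/n)}{\Phi(1/n)},\qquad\xi(n)=w(n)\Phi(1/n)^2 .
$$
The ratio $\xi(n)$ measures the inflation described in the introduction. By Lemma \ref{lemframe}, $\xi(n)\gtrsim1$. Since $\Phi$ is increasing and concave on $[0,\infty)$, Karamata's theorem reduces the proposition to the statement that
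\begin{equation}\label{goal}
\psi_n(z)\to z^\alpha\qquad\textrm{for each }z>0 .
\end{equation}
Let $\nu_n$ be the probability measure with mass $\mu\{k\}(1-e^{-k/n})/\Phi(1/n)$ at $k/n$. Then
$$
\psi_n(z)=\int K_z\,d\nu_n,\qquad K_z(x)=\frac{1-e^{-zx}}{1-e^{-x}} .
$$
We regard $\nu_n$ as a measure on the compact space $[0,\infty]$. For ${\rm Re}\,z>0$, the function $K_z$ is continuous on this space, with $K_z(0)=z$ and $K_z(\infty)=1$.

We will use a theorem of Deligiannidis and Utev \cite[Theorem 1.1]{du}. It states that, for $\beta\in(0,2)$ and $L_0$ slowly varying, the $n$-th partial sum of a stationary sequence has variance asymptotic to $n^\beta L_0(n)$ if and only if the spectral measure of $[-x,x]$ is asymptotic to $c_\beta x^{2-\beta}L_0(1/x)$ as $x\to0$, for a certain $c_\beta>0$. In view of (\ref{spec}), the hypothesis of Proposition \ref{proptauber} gives $c_1>0$ such that
\begin{equation}\label{vague}
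\frac1{\xi(n)}\int_0^t\frac{ds}{|\psi_n(is)|^2}\to c_1t^{1-2\alpha}\qquad\textrm{for each }t>0 .
\end{equation}

\begin{lemma}\label{lemdich}
Assume the hypothesis of Proposition \ref{proptauber}, and suppose that $\nu_n\to\nu\ne\delta_\infty$ along a subsequence. Then, for large $n$ in this subsequence, $|\psi_n(it)|$ is bounded away from zero on a fixed interval of positive $t$, and $\xi(n)$ is bounded.
\end{lemma}

\noindent{\bf Proof.}
There are $A<\infty$ and $\epsilon>0$ such that $\nu_n[0,A]\ge\epsilon$ for large $n$ in the subsequence. Let $t\in[1/(2A),1/A]$. For $x\le A$, we have ${\rm Re}\,K_{it}(x)\ge0$ and ${\rm Im}\,K_{it}(x)\ge\sin(tx)/x\ge t/2$. The integral of $K_{it}$ over $(A,\infty)$ lies in the disc with centre and radius
$$
\beta_n=\int_{(A,\infty)}\frac{\nu_n(dx)}{1-e^{-x}}\le\frac1{1-e^{-A}} .
$$
Therefore $|\psi_n(it)|\ge\big(\beta_n^2+(\epsilon t/2)^2\big)^{1/2}-\beta_n$, which is bounded away from zero. By (\ref{vague}), the integral of $\xi(n)^{-1}|\psi_n(it)|^{-2}$ over $[1/(2A),1/A]$ has a positive limit. So $\xi(n)$ is bounded. $\Box$

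\medskip
\noindent{\bf Proof of Proposition \ref{proptauber} for $\alpha>0$.}
We first show that $\xi$ is bounded. Along any sequence on which $\xi(n)\to\infty$, Lemma \ref{lemdich} forces $\nu_n\to\delta_\infty$. Along such a sequence, then, $\psi_n(1/2)\to1$ and
$$
\frac{\xi(2n)}{\xi(n)}=\frac{w(2n)}{w(n)}\,\psi_n(1/2)^2\to2^{2\alpha}.
$$
Hence there is a constant $\xi_0$ such that $\xi(n)\ge\xi_0$ implies $\xi(2n)\ge2^\alpha\xi(n)$. Suppose that $\xi(n_0)\ge\xi_0$ for some $n_0$. Then $\xi(2^in_0)\to\infty$, and so $\psi_{2^in_0}(1/2)\to1$. As $\Phi$ is monotone, it is slowly varying at $0^+$. By Karamata's theorem, $\mu\in\Gamma_0$ and $\Phi(1/n)/\tail(n)\to1$. But then Lemma \ref{lemslow} gives $\xi(n)\to\rho$, a contradiction. Thus $\xi(n)\asymp1$.

Consider any subsequence along which $\nu_n$ converges, to $\nu$ say, and $\xi(n)$ converges. For $l\in\N$,
$$
\nu\{\infty\}^2\le\lim\psi_n(1/l)^2=\lim\frac{\xi(ln)\,w(n)}{\xi(n)\,w(ln)}\lesssim l^{-2\alpha},
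$$
so that $\nu\{\infty\}=0$. The kernel $K_z(x)$ is jointly continuous for ${\rm Re}\,z\ge0$ and $x\in[0,\infty)$, and $|K_z(x)|\lesssim1+|z|$. It follows that $\psi_n$ converges to $\psi(z)=\int K_z\,d\nu$ locally uniformly on the \emph{closed} right half-plane. In the open half-plane, $\psi$ is analytic and has positive real part.

The open set $O=\{t>0:\psi(it)\ne0\}$ is nonempty, by Lemma \ref{lemdich}. On compact subintervals of $O$ we may pass to the limit in (\ref{vague}). This gives a constant $c_2>0$ such that $|\psi(it)|=c_2t^\alpha$ on $O$. By continuity, $O$ is closed in $(0,\infty)$, and so it equals $(0,\infty)$. By conjugation, $|\psi(it)|=c_2|t|^\alpha$ for all real $t\ne0$.

Using principal branches, set $h(z)=\log\psi(z)-\alpha\log z-\log c_2$. This function is analytic in the right half-plane and satisfies $|{\rm Im}\,h|\le\pi$. Away from $0$, it extends continuously to the imaginary axis, where its real part vanishes. By Schwarz reflection, it extends analytically to $\mathbb C\setminus\{0\}$, with the same bound on its imaginary part. Thus $e^{ih}$ is bounded, and it is constant by Liouville's theorem. Since $\psi(1)=1$, we have $\psi(z)=z^\alpha$. Every subsequence has a further subsequence of the kind considered, so (\ref{goal}) follows. $\Box$

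\medskip
\noindent{\bf Proof of Proposition \ref{proptauber} for $\alpha=0$.}
It suffices to show that $\nu_n\to\delta_\infty$. Suppose instead that $\nu_n\to\nu\ne\delta_\infty$ along a subsequence, on which $\xi(n)$ is then bounded by Lemma \ref{lemdich}. For $z>0$, set $\psi(z)=\int K_z\,d\nu>0$. The measure $\omega_n=\Phi(1/n)\sum_kq_k\delta_{k/n}$ has Laplace transform $1/\psi_n$. By the continuity theorem for Laplace transforms, it converges vaguely on $[0,\infty)$ to a measure $\omega$ with transform $1/\psi$.

Fix $0<\epsilon<A<\infty$. From $w(n)=\sum_{k\in\Z}(1-|k|/n)_+\Pro(0\sim k)$ and the slow variation of $w$, we obtain
$$
\sum_{\epsilon n<k<An}\Pro(0\sim k)\le w(\lceil2An\rceil)-w(\lfloor\epsilon n\rfloor)=o(w(n)).
$$
By (\ref{pair}), this says that $\omega_n\otimes\omega_n$ gives mass $o(\xi(n))=o(1)$ to the open set $\{(x,y):\epsilon<y-x<A\}$. So $\omega\otimes\omega$ vanishes on every such set, and $\omega$ is supported on a single point $x_0\ge0$. Then $\psi(z)$ is a multiple of $e^{x_0z}$. Since $\psi(z)\lesssim1+z$, it is constant. However, $K_z(x)$ is strictly increasing in $z$ for every $x<\infty$. Thus $\nu=\delta_\infty$, a contradiction. $\Box$

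\medskip
\noindent{\bf Proof of Theorem \ref{thmiff}.}
The implication (i)$\Rightarrow$(ii) is \cite[Lemma 3.1]{hs} for $\alpha>0$, and Lemma \ref{lemslow} for $\alpha=0$. Its converse is Proposition \ref{proptauber}. Clearly (iv) implies (iii). If (iii) holds, then Proposition \ref{propclt} and the convergence of types theorem give $\sigma_{\lfloor nt\rfloor}/a_n\to t^H$ for each $t>0$. Hence $\sigma_{\lfloor nt\rfloor}/\sigma_n\to t^H$, which is (ii).

Finally, assume (ii). Let $f=\sum_i\beta_i\one_{[1,nt_i]}$ be a finite sum, with the $\beta_i$ and $t_i$ fixed. By (ii) and stationarity, $\Var Y(f)/(nw(n))$ tends to $v=\Var\sum_i\beta_iB^H_{t_i}$. By Lemma \ref{lemblock}(ii), $b(f)=O(w(n))$. If $v>0$, apply Proposition \ref{propcouple} to a suitable constant multiple of $f/w(n)$, for which $N/\lambda$ is bounded. It couples $Y(f)$ to a Gaussian variable of the same variance, with error $O(w(n))=o(\sqrt{nw(n)})$. If $v=0$, then $Y(f)/\sqrt{nw(n)}\to0$ in $L^2$. So the finite dimensional distributions converge. By (\ref{khin}) and Potter's bound, $\E|\bar S(k+m)-\bar S(k)|^4\lesssim\sigma_m^4\lesssim\sigma_n^4(m/n)^{3/2}$ for $1\le m\le n$. Kolmogorov's criterion gives tightness, and (iv) follows. $\Box$

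\medskip
\noindent{\bf Remark.}
Suppose that $\bar S(nt)/a_n$ has any limit in the sense of finite dimensional distributions, nondegenerate at $t=1$. The sequence $\sigma_n$ is increasing and subadditive. So Proposition \ref{propclt} shows, as above, that $\sigma_n$ is regularly varying and that $\sigma_n/a_n$ has a positive limit. The index $H$ lies in $[1/2,1]$, since $1\le w(n)\le n$. The proof of (ii)$\Rightarrow$(iv) then identifies the limit as a multiple of $B^H$, where $B^1$ denotes a line with standard Gaussian slope.

The case $H=1$ does not force $\mu\in\Gamma_{1/2}$. Take $\mu'\in\Gamma_{1/2}$ with full support and with $L(n)/\log n\to1$. Let $\mu''$ be obtained by rounding a sample of $\mu'$ up to a power of two, and let $\mu=(\mu'+\mu'')/2$. Then $\mu\{2^i\}\asymp\tail(2^i)$, so that $\tail$ is not regularly varying. On the other hand, $|\Phi(i\theta)|\asymp\theta^{1/2}\log(1/\theta)$ as $\theta\downarrow0$. The lower bound comes from the real part in (\ref{fourier}) applied to $\mu'$, and the upper bound from (\ref{phibd}). Thus $|\Phi(i\theta)|^{-2}$ is integrable, and $\mu$ is admissible, as in \cite[Lemma 2.2]{hs}. By (\ref{spec}), $\sigma_n^2/n^2\gtrsim1/\log n$, whereas for $n\le m\le2n$,
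$$
\Big|\frac{\sigma_m^2}{m^2}-\frac{\sigma_n^2}{n^2}\Big|\lesssim\int_0^\pi\frac{\min\big(n\theta,(n\theta)^{-1}\big)^2}{|\Phi(i\theta)|^2}\,d\theta\lesssim\frac1{(\log n)^2}.
$$
So $\sigma_n/n$ is slowly varying, and the walk scales to $B^1$.

\section{Open problems}\label{secopen}

\begin{itemize}
\item What is the order of $d_{r,n}(\kappa B^H)$ when $p=1/2$ and $\tail(k)=k^{-\alpha}$? Theorem \ref{thmrate} bounds it by a multiple of $n^{2\alpha}$, but the third moment behind our lower bound vanishes. A heuristic based on the fourth cumulant suggests $n^{\max(3\alpha-1/2,\,0)}$, up to logarithmic factors. We have proved neither bound of this order.

\item The lower bound in Theorem \ref{thmrate} leaves room for couplings whose error is $o(n^{2\alpha})$ with probability tending to one, and is large on the remaining event. Do such couplings exist?

\item Our coupling depends on the horizon $n$. Is there a single coupling under which $|\bar S(n)-\kappa B^H_n|\le n^{2\alpha+o(1)}$ almost surely?
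\end{itemize}

\end{document}
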